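\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\nor}[1]{\|#1\|}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{prop}{Proposition}

\title{The sharp bilinear embedding for Schr\"odinger operators\\ and Hermite--Riesz transforms of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the best constant in the bilinear embedding theorem of Dragi\v cevi\'c and Volberg is $(p^*-1)/2$, in every dimension and for every non-negative locally integrable potential. For the Hermite operator we extend the embedding to derivatives of arbitrary order, with two-sided bounds in $p$ and in the dimension $n$. It follows that for $n\ge2$ the vector of all Hermite--Riesz transforms of order $d$ has $L^p(\R^n)$ norm comparable to $p^*\min\{n,p/(p-1)\}^{(d-2)_+/2}$, with constants depending only on $d$.
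\end{abstract}

\section{Introduction}

This paper determines the optimal form of the dimension-free bilinear embedding for the Hermite operator, proved by Dragi\v cevi\'c and Volberg in \cite{DV}. Their constant is $C(p^*-1)$, and their proof gives $C=96$. They deduced the bound $C^d(p^*-1)^d$ for the Riesz transforms of order $d$, and conjectured that linear growth in $p$ is sharp both for the embedding and for $d=1$.

The embedding was later extended to Schr\"odinger operators with non-negative potentials \cite{DV2} and to operators with complex coefficients \cite{CD}. Wr\'obel \cite{W} obtained the constant $6(p^*-1)$ for real functions and a class of orthogonal expansions containing the Hermite one. These proofs use the Nazarov--Treil function, whose explicit form lets one handle the potential. When there is no potential, Burkholder's theorem gives the constant $(p^*-1)/2$, see \cite{NV,DV1}. We prove that a potential costs nothing, and that no potential allows a smaller constant.

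We then use the same Bellman function to estimate higher derivatives in a single step. This avoids the loss caused by iterating first-order estimates.

\subsection*{Statement of main results}

Throughout, $1<p<\infty$, $q=p/(p-1)$ and $p^*=\max\{p,q\}$. For $0\le V\in L^1_{\rm loc}(\R^n)$ let $L_V=-\Delta+V$ be the operator of the form $\int|\nabla u|^2+V|u|^2$ with domain $\{u\in H^1:V^{1/2}u\in L^2\}$. For a vector-valued function $\phi(x,t)$ put
$$
\nor{\phi}_{*,V}^2=|\pd_t\phi|^2+|\nabla_x\phi|^2+V|\phi|^2 .
$$

\begin{thm}\label{t1}
Let $0\le V_1,V_2\in L^1_{\rm loc}(\R^n)$, $f\in L^p\cap L^2(\R^n;\C^M)$ and $g\in L^q\cap L^2(\R^n;\C^N)$. Put $\tilde f=e^{-t\sqrt{L_{V_1}}}f$ and $\tilde g=e^{-t\sqrt{L_{V_2}}}g$. Then
\begin{equation}\label{main}
\int_0^\infty\!\!\int_{\R^n}\nor{\tilde f}_{*,V_1}\nor{\tilde g}_{*,V_2}\,dx\,t\,dt\le\frac{p^*-1}{2}\,\nor f_p\nor g_q .
\end{equation}
For each choice of $n,p,V_1,V_2$ the constant is the best possible, even for real scalar $f,g\in C_c^\infty$.
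\end{thm}

The case $V_1=V_2=|x|^2$ is the sharp form of \cite[Theorem 1]{DV}.

\subsubsection*{Derivatives of higher order}

From now on $L=-\Delta+|x|^2$ and $P_t=e^{-t\sqrt L}$. Let $X_0=\pd_t$ and
$(X_1,\dots,X_{2n})=(ix_1,\dots,ix_n,\pd_1,\dots,\pd_n)$, and set
$$
\nor{\phi}_{*k}^2=\sum_{\nu\in\{0,\dots,2n\}^k}|X_{\nu_1}\cdots X_{\nu_k}\phi|^2 .
$$
For $k=1$ this is the norm in Theorem \ref{t1}. Let $K_{k,l}(n,p)$ be the least constant such that
$$
\int_0^\infty\!\!\int_{\R^n}\nor{P_tf}_{*k}\nor{P_tg}_{*l}\,dx\,t^{k+l-1}dt\le K_{k,l}(n,p)\nor f_p\nor g_q
$$
for all $M,N$ and all Schwartz functions $f:\R^n\to\C^M$, $g:\R^n\to\C^N$. The constants implied by $\lesssim$ and $\asymp$ depend only on the orders $k,l,d$.

\begin{thm}\label{t2}
For all $k,l,n\ge1$ and $1<p<\infty$,
$$
K_{k,l}(n,p)\asymp p^*\,\min\{n,q\}^{(k-2)_+/2}\,\min\{n,p\}^{(l-2)_+/2}.
$$
\end{thm}

\subsubsection*{Riesz transforms}

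Let $\A_j=-\pd_j+x_j$, $\A_j^*=\pd_j+x_j$, $R_j=\A_jL^{-1/2}$ and $R_j^*=\A_j^*L^{-1/2}$. (Thus $R_j^*$ is not the adjoint of $R_j$.) Define ${\bf R}^df=(\sum|Sf|^2)^{1/2}$, where $S$ runs over all $(2n)^d$ compositions of $d$ of these transforms. We write $\nor{{\bf R}^d}_p$ for the norm on $L^p(\R^n)$.

\begin{thm}\label{t3}
Let $n,d\ge1$ and $1<p<\infty$. Unless $n=1$ and $d$ is even,
\begin{equation}\label{riesz}
\nor{{\bf R}^d}_p\asymp p^*\min\{n,q\}^{(d-2)_+/2}.
\end{equation}
If $n=1$ and $d$ is even, then $\nor{{\bf R}^d}_p\asymp1$. The upper bounds also hold for $\C^M$-valued functions, uniformly in $M$.
\end{thm}

So the best dimension-free bound has order $p$ as $p\to\infty$, for every $d$, and order $(p-1)^{-\max\{1,d/2\}}$ as $p\to1$. The earlier exponent was $d$ at both ends. The case $d=1$ confirms the conjecture of \cite{DV}. Splitting $d\ge2$ into twos and at most one three also gives $\nor{{\bf R}^d}_p\le C^d(p^*)^{d/2}$ with an absolute $C$.

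Dimension-free bounds for Hermite--Riesz transforms go back to \cite{HRST,LP}, and explicit first-order constants are in \cite{W,K}. The result closest to Theorem \ref{t3} concerns another operator. Chen, Chewi, Lu and Zhang \cite{CCLZ} found the sharp dimension-free order $(p-1)^{-d/2}$ for the Ornstein--Uhlenbeck transforms when $d$ is even and $p\le2$. They iterate a weak type bound of second order, obtained by the obstacle method of Ouyang, Spector and Stockdale \cite{OSS}; see \cite{O} for first-order weak type bounds for Schr\"odinger operators. Our method is different, and it also covers odd orders, $p>2$ and the dependence on $n$. Letting $p\to1$ in \eqref{riesz} and in the Marcinkiewicz theorem shows that for $d\ge3$ and $n\ge2$ the weak $(1,1)$ norm of ${\bf R}^d$ is $\gtrsim n^{d/2-1}$. In particular, it is not dimension-free.

The constant in Theorem \ref{t1} is exact. In Theorems \ref{t2} and \ref{t3} we determine the norms only up to factors depending on the orders.

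\section{Bellman function}\label{s2}

In this section $p\ge2$ and $\alpha=p(1-1/p)^{p-1}\in[1,p]$. We use Burkholder's elementary inequality \cite{B2}:
\begin{equation}\label{burk}
y^p-(p-1)^pu^p\le\alpha\,\big(y-(p-1)u\big)(u+y)^{p-1},\qquad u,y\ge0 .
\end{equation}
For $u,v\ge0$ and $(\zeta,\eta)\in\C^M\times\C^N$ define
$$
\phi(u,v)=\sup_{s\ge0}\Big(sv+s^{p-1}u-\frac{s^p}p\Big)-uv,\qquad Q(\zeta,\eta)=\phi(|\zeta|,|\eta|).
$$
This is a partial Legendre transform of Burkholder's function. The related four-variable Bellman function was computed by Ba\~nuelos and Os\c ekowski \cite{BO}. We regard $\C^M\times\C^N$ as a real Euclidean space, and $d^2Q[w]$ denotes the Hessian form at $w=(w_1,w_2)$. Let $\psi_\e$ be a radial non-negative $C_c^\infty$ approximate identity and $Q_\e=Q*\psi_\e$.

\begin{thm}\label{t4}
The function $Q$ is continuous, and there is a continuous function $\tau(\zeta,\eta)\ge(p-1)|\eta|^{2-q}$ such that the following hold.
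\begin{enumerate}[{\rm(i)}]
\item $\displaystyle0\le Q(\zeta,\eta)\le\frac{(p-1)^p}{p\alpha}|\zeta|^p+\frac{\alpha^{q-1}}q|\eta|^q$.
\item $d^2Q[w]\ge\tau|w_1|^2+\tau^{-1}|w_2|^2$ wherever $\zeta\ne0$ and $\eta\ne0$.
\item $d^2Q_\e[w]\ge\tau_\e|w_1|^2+\tau_\e^{-1}|w_2|^2$ everywhere, with $\tau_\e=\tau*\psi_\e$. In particular $Q_\e$ and $Q$ are convex.
\end{enumerate}
\end{thm}

\begin{proof}
The supremum is attained at the unique $s=s(u,v)\ge(p-1)u$ with
\begin{equation}\label{root}
s^{p-2}\big(s-(p-1)u\big)=v .
\end{equation}
This root is continuous for $u,v\ge0$ and smooth for $u,v>0$. Put $\tau=(p-1)s^{p-2}$. Since $s^{p-1}\ge v$, we have $\tau\ge(p-1)v^{2-q}$.

Testing the supremum at $(p-1)u$ gives $\phi\ge0$. With $y=s-u\ge0$, inequality \eqref{burk} gives
$$
\phi=yv-\frac1p\big(y-(p-1)u\big)(u+y)^{p-1}\le yv-\frac{y^p}{p\alpha}+\frac{(p-1)^pu^p}{p\alpha}.
$$
Young's inequality now yields (i).

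For $u,v>0$ we have $\phi_u=s^{p-1}-v=\tau u$ and $\phi_v=s-u$. Differentiating \eqref{root} gives $\gamma\tau\,ds=\tau\,du+dv$, where $\gamma=1-(p-2)u/s\in(0,1]$. Therefore
$$
d^2\phi=(\tau\,ds-dv)\,du+(ds-du)\,dv=\frac{(\tau\,du+dv)^2}{\gamma\tau}-2\,du\,dv\ge\tau\,du^2+\tau^{-1}dv^2 .
$$
This handles the two radial directions. The rest of $d^2Q$ is diagonal, with eigenvalue $\phi_u/u=\tau$ on $\zeta^\perp$ and $\phi_v/v$ on $\eta^\perp$. By \eqref{root},
$\tau\phi_v=s^{p-2}(p-1)(s-u)\ge v$. This proves (ii).

Fix $w$. The set $\{\zeta=0\}\cup\{\eta=0\}$ has real codimension at least two, so almost every line parallel to $w$ misses it. Hence, for almost every $\omega$,
$$
\frac{Q(\omega+hw)+Q(\omega-hw)-2Q(\omega)}{h^2}\ge\int_{-1}^1(1-|\theta|)\big(\tau|w_1|^2+\tau^{-1}|w_2|^2\big)(\omega+\theta hw)\,d\theta .
$$
The function $\tau^{-1}\le|\eta|^{q-2}$ is locally integrable. Convolve with $\psi_\e$ and let $h\to0$. Since $\tau^{-1}*\psi_\e\ge\tau_\e^{-1}$ by the Cauchy--Schwarz inequality, (iii) follows.
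\end{proof}

\subsection{The gap in Jensen's inequality}

For higher derivatives we need a non-local form of (ii). Put
$$
B(\zeta,\eta)=Q\Big(\frac\zeta{p-1},\eta\Big)+|\zeta|^p+|\eta|^q .
$$
Since $\alpha^{q-1}\le2$, we have $0\le B\le3(|\zeta|^p+|\eta|^q)$.

\begin{lema}\label{gap}
Let $\xi,\eta$ be bounded random vectors in $\C^M,\C^N$ with means $a,b$, and let $\Gamma=\E B(\xi,\eta)-B(a,b)$. Let $Y_1,Y\ge0$ be random variables with $\nor{Y_1}_2\le1$, $Y\le n^{l/2}$ and $\nor Y_r\le r^{l/2}$ for all $r\ge2$. Then
$$
\E\big[Y_1|\xi-a|\big]\cdot\E\big[Y|\eta-b|\big]\lesssim p\min\{n,p\}^{(l-2)_+/2}\,\Gamma .
$$
\end{lema}

\begin{proof}
The hypotheses for $l=1$ imply those for $l=2$, so let $l\ge2$. Put
$$
\sigma^2=\E|\xi-a|^2,\qquad m^2=\E|\xi|^2,\qquad\lambda=\max\{|b|,m^{p-1}\},\qquad\rho=|\eta-b|/\lambda .
$$
We may assume $\lambda>0$, since otherwise $\xi=0$. Let
$\omega(r)=r^2\int_0^1(1-\theta)(1+\theta r)^{q-2}d\theta$. We claim that
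\begin{equation}\label{three}
\sigma\le\lambda^{q-1},\qquad\lambda^{2-q}\sigma^2\le30p\,\Gamma,\qquad\lambda^q\,\E\omega(\rho)\le p\,\Gamma .
\end{equation}
The first inequality holds because $\sigma\le m$. The three summands of $B$ are convex, so $\Gamma$ dominates the Jensen gap of each. The Hessian of $|\eta|^q$ is at least $(q-1)|\eta|^{q-2}$, and Taylor's formula at $b$ gives the third inequality. If $\lambda=m^{p-1}$, the second follows from
$$
\Gamma\ge m^p-|a|^p\ge m^{p-2}\sigma^2=\lambda^{2-q}\sigma^2 .
$$
If $\lambda=|b|$, apply Taylor's formula to $Q_\e$, use Theorem \ref{t4}(iii) and let $\e\to0$. This gives
$$
\Gamma\ge\frac1{p-1}\,\E\Big[|\xi-a|^2\int_0^1(1-\theta)\,|b+\theta(\eta-b)|^{2-q}d\theta\Big].
$$
The inequality $|b+\theta(\eta-b)|<|b|/4$ forces $3/4<\theta\rho<5/4$. Such $\theta$ occupy measure at most $1/5$ in $[0,1/2]$. So the inner integral is at least $|b|^{2-q}/30$, and \eqref{three} is proved.

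Next put $\ell=\log(1+\rho/2)$. The definition of $\omega$ gives
$$
\omega(\rho)\ge\frac{\rho^2}{2(1+\rho)},\qquad\omega(\rho)\ge\frac{\rho}2\,(p-1)\big(e^{\ell/(p-1)}-1\big).
$$
We have $e^x-1\ge x$ and $e^x-1\gtrsim x^{l/2}$ for $x\ge0$. So the second bound yields $\rho\ell\le2\omega(\rho)$ and $\rho\ell^{l/2}\lesssim p^{l/2-1}\omega(\rho)$. On the event $\{Y^{2/l}\le4\ell\}$ we thus get
$$
Y\rho\le\rho\min\{4\ell,n\}^{l/2}\lesssim\min\{n,p\}^{l/2-1}\omega(\rho).
$$
Off this event $1+\rho\le2\exp(Y^{2/l}/4)$, so the first bound gives
$Y\rho\le2\omega(\rho)^{1/2}\,Y\exp(Y^{2/l}/8)$. Moreover,
$$
\E\big[Y^2\exp(Y^{2/l}/4)\big]\le\sum_{j\ge0}\frac{(2+j)^{l+j}}{4^jj!}\lesssim1 .
$$
Hence the product in the lemma is at most
$$
\sigma\lambda\,\E[Y\rho]\lesssim\sigma\lambda\,(\E\omega(\rho))^{1/2}+\min\{n,p\}^{l/2-1}\sigma\lambda\,\E\omega(\rho).
$$
The first term equals $(\lambda^{2-q}\sigma^2)^{1/2}(\lambda^q\E\omega(\rho))^{1/2}$, and in the second $\sigma\lambda\le\lambda^q$. Now apply \eqref{three}.
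\end{proof}

\section{Bilinear embedding}

\subsection{Structure of the proofs}

This section contains the upper bounds in Theorems \ref{t1} and \ref{t2}. The lower bounds are in Section \ref{s5}. By symmetry we assume $p\ge2$.

As in \cite{DV,CD}, we follow the integral of a Bellman function along the semigroup. For Theorem \ref{t1} we differentiate this integral twice. The potentials enter as one more Hessian term, in the direction of a phase rotation, so $Q$ needs no property beyond Theorem \ref{t4}. For Theorem \ref{t2} we compare the times $t$ and $2t$ and use Lemma \ref{gap}.

\subsection{Proof of \eqref{main}}

The spectral theorem gives the energy identity
\begin{equation}\label{energy}
\int_0^\infty\!\!\int_{\R^n}\nor{\tilde f}_{*,V_1}^2\,dx\,t\,dt=\frac12\nor f_2^2 ,
\end{equation}
and likewise for $g$. So the left side of \eqref{main} is continuous on $L^2\times L^2$, and we may take $f,g$ bounded and compactly supported. The semigroups are sub-Markovian, hence $F=(\tilde f,\tilde g)$ is bounded. The map $t\mapsto F(\cdot,t)$ is smooth into $L^2$ for $t>0$ and continuous at $0$.

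Let $b=Q_\e-Q_\e(0)$. It is smooth and convex, and depends only on $|\zeta|$ and $|\eta|$. On the range of $F$ we therefore have $0\le b\le C(|\zeta|^2+|\eta|^2)$, $|\nabla_\zeta b|\le C|\zeta|$ and $|\nabla_\eta b|\le C|\eta|$. Thus
$$
\Phi(t)=\int_{\R^n}b(F(x,t))\,dx
$$
is non-negative, bounded and continuous on $[0,\infty)$, and $C^2$ on $(0,\infty)$. Also $\nabla_\zeta b(F)$ and $\nabla_\eta b(F)$ lie in the form domains of $L_{V_1}$ and $L_{V_2}$. Since $\pd_t^2F=(L_{V_1}\tilde f,L_{V_2}\tilde g)$, we obtain, with $\pd_0=\pd_t$ and real inner products,
$$
\Phi''(t)=\int_{\R^n}\Big(\sum_{j=0}^nd^2b(F)[\pd_jF]+V_1\sk{\nabla_\zeta b(F)}{\tilde f}+V_2\sk{\nabla_\eta b(F)}{\tilde g}\Big)dx .
$$
For real $c_1,c_2$ the function $\theta\mapsto b(e^{ic_1\theta}\zeta,e^{ic_2\theta}\eta)$ is constant. Differentiating it twice gives
$$
c_1^2\sk{\nabla_\zeta b}{\zeta}+c_2^2\sk{\nabla_\eta b}{\eta}=d^2b\,[(ic_1\zeta,ic_2\eta)].
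$$
Take $c_j=V_j(x)^{1/2}$ and apply Theorem \ref{t4}(iii) to all $n+2$ Hessian terms:
$$
\Phi''(t)\ge\int_{\R^n}\Big(\tau_\e(F)\nor{\tilde f}_{*,V_1}^2+\tau_\e(F)^{-1}\nor{\tilde g}_{*,V_2}^2\Big)dx\ge2\int_{\R^n}\nor{\tilde f}_{*,V_1}\nor{\tilde g}_{*,V_2}\,dx .
$$
So $\Phi$ is convex, bounded and non-negative, which implies $\int_0^\infty t\,\Phi''(t)\,dt\le\Phi(0)$. As $\e\to0$ we have $\Phi(0)\to\int Q(f,g)\,dx$.

By homogeneity we may assume $\nor f_p=\alpha^{1/p}/(p-1)$ and $\nor g_q=\alpha^{-1/p}$. Then Theorem \ref{t4}(i) gives $\int Q(f,g)\le1=(p-1)\nor f_p\nor g_q$. This proves \eqref{main}.\qed

\subsection{Estimates of the semigroup kernels}

For $z=(z',z'')\in\R^{2n}$ let $U(z)f(x)=e^{iz'\cdot(x+z''/2)}f(x+z'')$. This is an isometry of every $L^r$. For $s>0$ write
$$
\kappa=\tanh s,\qquad c_s=(\cosh s)^{-n}=(1-\kappa^2)^{n/2},\qquad G_\kappa(z)=(4\pi\kappa)^{-n}e^{-|z|^2/4\kappa}.
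$$
Mehler's formula \cite{T} can be written as
\begin{equation}\label{mehler}
e^{-sL}=c_s\int_{\R^{2n}}G_\kappa(z)U(z)\,dz .
\end{equation}
Indeed, integration in $z'$ gives the familiar kernel
$$
(2\pi\sinh2s)^{-n/2}\exp\Big(-\frac{|x-y|^2}{4\kappa}-\frac{\kappa|x+y|^2}4\Big).
$$
The subordination formula reads $P_t=\int_0^\infty\mu_t(s)e^{-sL}ds$, where
$$
\mu_t(s)=\frac1s\,\varphi\Big(\frac t{\sqrt s}\Big),\qquad\varphi(u)=\frac{u\,e^{-u^2/4}}{2\sqrt\pi},\qquad\int_0^\infty\mu_t(s)\,\frac{dt}t=\frac1{2s}.
$$
Hence $P_t=\int\pi_t(z)U(z)\,dz$, with the sub-probability density
$$
\pi_t(z)=\int_0^\infty c_sG_\kappa(z)\mu_t(s)\,ds .
$$
Let $X^m$ be the tensor of all words of length $m$ in $X_1,\dots,X_{2n}$. Tensors carry the Hilbert--Schmidt norm. The use of Gaussian chaoses in the next proof is in the spirit of Pisier \cite{P}.

\begin{lema}\label{ker}
Let $k=j+m\ge1$ and $D_t=\pd_t^jX^mP_t$. There are tensor-valued functions $W_t$ and operators $\mathcal E_t$ such that
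$$
t^kD_{2t}=\int W_t(z)\otimes U(z)\,\pi_t(z)\,dz+\mathcal E_t
$$
and the following hold.
\begin{enumerate}[{\rm(a)}]
\item $|W_t|\lesssim n^{k/2}$.
\item $\nor{\sk{W_t}e}_{L^r(\pi_t)}\lesssim r^{k/2}$ for every unit tensor $e$ and every $r\ge2$.
\item The function $\e(t)=|\int W_t\pi_t|+\sup_{1\le r\le\infty}\nor{\mathcal E_t}_{r\to r}$ satisfies $\e(t)\lesssim1$ and $\int_0^\infty\e(t)\,dt/t\lesssim1$. The operator norms may be taken on vector-valued functions.
\end{enumerate}
\end{lema}

\begin{proof}
{\it The heat semigroup.} With $J(z',z'')=(-z'',z')$, differentiation shows that
$X_\nu U(z)=\big(\pd_{z_\nu}+\frac i2(Jz)_\nu\big)U(z)$. Put $Z=z/\sqrt{2\kappa}$, which is a standard Gaussian vector under $G_\kappa$. Integration by parts in \eqref{mehler} gives
\begin{equation}\label{words}
X^me^{-sL}=c_s(2\kappa)^{-m/2}\int H_m(Z)\otimes U(z)\,G_\kappa(z)\,dz .
\end{equation}
Here $H_0=1$ and, with $\delta=Z-\nabla_Z$,
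$$
H_{m+1}=(\delta+i\kappa JZ)\otimes H_m=\big((I+i\kappa J)\delta+i\kappa J\nabla\big)\otimes H_m .
$$
Induction on $m$, for all $h\ge0$ at once, gives $|\nabla^hH_m|\le C_{m,h}(\sqrt n+|Z|)^{m+h}$. In particular,
\begin{equation}\label{point}
|H_m(Z)|\lesssim(n+|Z|^2)^{m/2}.
\end{equation}

If the functions $F_\nu$ lie in the Gaussian chaos of order $h$, then
$$
\Big\|\sum_\nu\delta_\nu F_\nu\Big\|_2^2\le(h+1)\sum_\nu\nor{F_\nu}_2^2,\qquad\Big\|\sum_\nu\pd_\nu F_\nu\Big\|_2^2\le2nh\sum_\nu\nor{F_\nu}_2^2 .
$$
The first inequality is dual to $\nor{\nabla F}_2^2=(h+1)\nor F_2^2$ on the chaos of order $h+1$, and the second follows from Cauchy--Schwarz. Let $H_{m,h}$ collect the terms of $H_m$ in which $i\kappa J\nabla$ is used $h$ times. It lies in the chaos of order $m-2h$, and for unit tensors $e$ the two inequalities give
\begin{equation}\label{chaos}
\nor{\sk{H_{m,h}}e}_2\lesssim(\kappa\sqrt n)^h .
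\end{equation}
By hypercontractivity \cite{J}, the $L^r$ norm on the chaos of order $m-2h$ is $\lesssim r^{m/2-h}$ times the $L^2$ norm, for $r\ge2$. Since $c_s\le e^{-n\kappa^2/2}$, we also have $c_s^{1/r}(\kappa\sqrt n)^h\lesssim r^{h/2}$. Therefore
\begin{equation}\label{moments}
c_s^{1/r}\nor{\sk{H_m}e}_r\lesssim r^{m/2}.
\end{equation}

{\it Subordination.} Put $u=t/\sqrt s$ and $\chi(u)=u^k\varphi^{(j)}(2u)$. Since $k\ge1$, we have $|\chi|\lesssim\varphi$. Differentiating the subordination formula gives
$$
t^kD_{2t}=\int_0^\infty\chi(u)\,s^{m/2}X^me^{-sL}\,\frac{ds}s .
$$
Let $\tanh s_0=1/4$, and let $\mathcal E_t$ be the part of this integral over $s>s_0$. By \eqref{words}, the remaining part has the required form with
\begin{equation}\label{W}
W_t(z)\pi_t(z)=\int_0^{s_0}w(s)H_m(Z)\,c_sG_\kappa(z)\mu_t(s)\,ds,
\end{equation}
where $w(s)=(s/2\kappa)^{m/2}\chi(u)/\varphi(u)$ satisfies $|w|\lesssim1$. Jensen's inequality in $s$, followed by integration in $z$ and \eqref{moments}, gives (b).

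For (a), let $s\le s_0$, $\kappa'=(1+1/n)\kappa\le1/2$ and $\tanh s'=\kappa'$. Since
$G_\kappa/G_{\kappa'}=(1+1/n)^ne^{-|Z|^2/(2n+2)}$, estimate \eqref{point} gives $|H_m(Z)|G_\kappa\lesssim n^{m/2}G_{\kappa'}$. Furthermore,
$$
1\le\frac{ds'}{ds}\le3,\qquad\mu_t(s)\le3^{3/2}\mu_t(s'),\qquad\frac{c_s}{c_{s'}}\le\Big(1+\frac1{4n}\Big)^{n/2}\le2 .
$$
Changing the variable in \eqref{W} from $s$ to $s'$ yields $|W_t|\pi_t\lesssim n^{m/2}\pi_t$.

We turn to (c). For $s\ge s_0$ we have $c_s\le e^{-2cns}$ with an absolute $c>0$. By \eqref{words} and \eqref{point},
$$
\nor{\mathcal E_t}_{r\to r}\lesssim\int_{s_0}^\infty(ns)^{m/2}c_s\mu_t(s)\,ds\lesssim\int_{s_0}^\infty e^{-cs}\mu_t(s)\,ds .
$$
This is bounded, and integrable against $dt/t$. It remains to treat the mean of $W_t$.

If $m$ is odd, the mean is zero. If $m\ge2$ is even, \eqref{chaos} bounds it by a constant times
$$
\int_0^{s_0}(\kappa\sqrt n)^{m/2}e^{-n\kappa^2/2}\mu_t(s)\,ds .
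$$
This has both required properties, because $\kappa\asymp s$ on $(0,s_0]$.

If $m=0$, then $j=k$, and integration by parts gives $\int_0^\infty\chi(u)\,du/u=0$. So $\tilde\chi(u)=2\int_u^\infty\chi(v)\,dv/v$ is $O(u)$ at zero and decays rapidly at infinity. Write $c_s{\bf1}_{s\le s_0}=\nu([s,\infty))$ with a probability measure $\nu$ on $(0,s_0]$. Then $\int W_t\pi_t=\int\tilde\chi(t/\sqrt s)\,d\nu(s)$, and (c) follows.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{t2}}

Let $\nor f_p=\nor g_q=1$ and $A=p\min\{n,p\}^{(l-2)_+/2}$. Since $\pd_t$ commutes with the other $X_\nu$, it suffices to prove
\begin{equation}\label{goal}
\int_0^\infty\!\!\int_{\R^n}|t^kD_{3t}f|\,|t^lD'_{3t}g|\,dx\,\frac{dt}t\lesssim A
\end{equation}
for operators $D,D'$ of orders $k,l$ as in Lemma \ref{ker}. Primes will mark the objects associated with $D'$.

Fix $(x,t)$. Complete $\pi_t(z)\,dz$ to a probability measure by adding one point, at which $U$, $W_t$ and $W'_t$ are set to zero. Consider the random vectors
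$$
\xi=U(z)P_tf(x),\qquad\eta=U(z)P_tg(x),
$$
whose means are $a=P_{2t}f(x)$ and $b=P_{2t}g(x)$. Since $D_{3t}=D_{2t}P_t$, we have $t^kD_{3t}f=M_f+E_f$, where
$$
M_f=\E[W_t\otimes(\xi-a)],\qquad E_f=(\E W_t)\otimes P_{2t}f+\mathcal E_tP_tf .
$$
Define $M_g$ and $E_g$ in the same way. Then $\nor{E_f}_p\le\e(t)$ and $\nor{E_g}_q\le\e'(t)$.

Pairing $M_g$ with a suitable unit tensor $(e_1,\dots,e_N)$ shows that
$$
|M_g|\le\E[Y|\eta-b|],\qquad Y=\Big(\sum_\nu|\sk{W'_t}{e_\nu}|^2\Big)^{1/2}.
$$
By Lemma \ref{ker} and Minkowski's inequality, $Y\lesssim n^{l/2}$ and $\nor Y_r\lesssim r^{l/2}$ for $r\ge2$. Similarly $|M_f|\le\E[Y_1|\xi-a|]$ with $\nor{Y_1}_2\lesssim1$. H\"older's inequality and integration in $x$ give
$$
\nor{M_f}_p\lesssim1,\qquad\nor{M_g}_q\lesssim\min\{n,p\}^{l/2}\le A .
$$
By Lemma \ref{ker}(c), the terms of \eqref{goal} containing $E_f$ or $E_g$ thus contribute $\lesssim A$.

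For the remaining term, Lemma \ref{gap} gives $|M_f||M_g|\lesssim A\,\Gamma(x,t)$, where $\Gamma=\E B(\xi,\eta)-B(a,b)$. Put $\Phi(t)=\int B(P_tf,P_tg)\,dx\in[0,6]$. The function $B$ is invariant under phases and vanishes at $0$. Hence
$$
0\le\int_{\R^n}\Gamma(x,t)\,dx\le\Phi(t)-\Phi(2t).
$$
Finally,
$$
\int_\delta^T\big(\Phi(t)-\Phi(2t)\big)\frac{dt}t=\int_\delta^{2\delta}\Phi\,\frac{dt}t-\int_T^{2T}\Phi\,\frac{dt}t\le6\log2 .
$$
This proves \eqref{goal}.\qed

\section{Riesz transforms}

The spectrum of $L$ is $\{n,n+2,\dots\}$, and $L\A_j=\A_j(L+2)$, $L\A_j^*=\A_j^*(L-2)$. Finite Hermite expansions are dense in $L^p$.

\subsection{Spectral multipliers}

The following is essentially \cite[Theorem 2]{DV}. We give a proof in the form we need.

\begin{lema}\label{mult}
Let $\Psi$ be analytic at infinity. Allow its values at the eigenvalues below a fixed threshold to be assigned arbitrarily, possibly depending on $n$. Then $\Psi(L)$ is bounded on $L^p(\R^n;\C^M)$ uniformly in $n$, $M$ and $p$.
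\end{lema}

\begin{proof}
Expand $\Psi$ in powers of $1/\lambda$. For a large $a$ exceeding the threshold, this gives
$\Psi(\lambda)=\Psi(\infty)+\int_0^\infty h(s)e^{-s\lambda}ds$ for $\lambda>a$, with $|h(s)|\le Ce^{as}$. By \eqref{mehler}, $\nor{e^{-sL}}_{p\to p}\le(\cosh s)^{-n}$. This settles all $n>a+1$ uniformly.

For each of the finitely many other $n$, let $\Pi$ be the projection onto the eigenvalues not exceeding $a+1$. The operators $\Pi$, $\Psi(L)\Pi$ and $e^{-L/2}$ have Schwartz kernels. Factoring through $L^2$ when $s\ge1$ gives $\nor{e^{-sL}(I-\Pi)}_{p\to p}\le C_ne^{-(a+1)s}$ uniformly in $p$. So the same integral formula bounds $\Psi(L)(I-\Pi)$.
\end{proof}

\subsection{Proof of the upper bounds in Theorem \ref{t3}}

\begin{prop}\label{transfer}
If $1\le d\le k$ and $l\ge1$, then $\nor{{\bf R}^d}_p\lesssim K_{k,l}(n,p)$, also on $\C^M$-valued functions.
\end{prop}

\begin{proof}
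Fix a pattern $\epsilon\in\{\pm1\}^d$, where $+1$ stands for $\A_j$ and $-1$ for $\A_j^*$, listed in the order of application. Let $\A^\epsilon$ and $R^\epsilon$ be the tensors of all words with this pattern. Put $\lambda_i=\lambda+2(\epsilon_1+\dots+\epsilon_i)$, with $\lambda_0=\lambda$.

Suppose $Lf=\lambda f$. If some $\lambda_i<n$, then $R^\epsilon f=\A^\epsilon f=0$. Otherwise $R^\epsilon f=\prod_{i<d}\lambda_i^{-1/2}\A^\epsilon f$, and this function has eigenvalue $\lambda_d$. For a tensor-valued finite Hermite expansion $g$ we then have
\begin{align*}
I(f,g)&:=\int_0^\infty\sk{\pd_t^{k-d}\A^\epsilon P_tf}{\pd_t^lP_tg}\,t^{k+l-1}dt\\
&\phantom{:}=\pm\frac{(k+l-1)!\,\lambda^{(k-d)/2}\lambda_d^{l/2}}{(\sqrt\lambda+\sqrt{\lambda_d})^{k+l}}\,\sk{\A^\epsilon f}g .
\end{align*}
Hence $\sk{R^\epsilon f}g=I(\Psi(L)f,g)$ for all finite Hermite expansions, where
$$
\Psi(\lambda)=\pm\frac{(\sqrt\lambda+\sqrt{\lambda_d})^{k+l}}{(k+l-1)!\,\lambda^{(k-d)/2}\lambda_d^{l/2}}\prod_{i<d}\lambda_i^{-1/2}.
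$$
We set $\Psi(\lambda)=0$ if some $\lambda_i<n$. For $n>2d$ we may instead keep the formula, since it is then well defined on the whole spectrum. The formula is analytic at infinity, and only finitely many pairs $(n,\lambda)$ are modified, so Lemma \ref{mult} applies.

Finally, $\sum_\epsilon|\A^\epsilon\phi|^2=2^d|X^d\phi|^2$. Thus $|I(f,g)|\le2^{d/2}K_{k,l}(n,p)\nor f_p\nor g_q$. Duality and summation over $\epsilon$ finish the proof.
\end{proof}

Taking $k=d$ and $l=1$ gives the upper bound in \eqref{riesz}.

Now let $n=1$ and let $d$ be even. It suffices to treat $d=2$. The positive operator $(1+x^2)L^{-1}$ is bounded on $L^\infty$, since $e^{-sL}1=(\cosh2s)^{-1/2}e^{-x^2\tanh(2s)/2}$. It is bounded on $L^1$, since $L^{-1}$ is bounded there and $\int x^2L^{-1}f=\int f$. So $u=L^{-1}f$ satisfies $\nor{(1+x^2)u}_p+\nor{u''}_p\lesssim\nor f_p$.

Partition $\R$ into intervals $I$ with $|I|\asymp(1+|x|)^{-1}$ for $x\in I$. On each of them
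$$
\nor{u'}_{L^p(I)}\lesssim|I|\,\nor{u''}_{L^p(I)}+|I|^{-1}\nor u_{L^p(I)},
$$
whence $\nor{xu'}_p\lesssim\nor f_p$. Thus $\A^\epsilon L^{-1}$ is bounded uniformly in $p$ for every pattern of length two. By Lemma \ref{mult}, so is $R^\epsilon$. Testing on $e^{-x^2/2}$ gives $\nor{{\bf R}^d}_p\gtrsim1$.\qed

\medskip\noindent{\bf Remark.} Theorem \ref{t1} also improves the explicit first-order constants. The identity
$$
\sk{R_j^*f}{g}=-4\int_0^\infty\sk{\A_j^*P_tf}{\pd_te^{-t\sqrt{L+2}}g}\,t\,dt
$$
of \cite{W}, together with \eqref{main} for $V_1=|x|^2$ and $V_2=|x|^2+2$, bounds the vector $(R_1^*,\dots,R_n^*)$ on $L^p$ by $2\sqrt2\,(p^*-1)$. The constant in \cite{W} is $48(p^*-1)$.

\section{Sharpness of the estimates}\label{s5}

\subsection{The constant in Theorem \ref{t1}}

Suppose that \eqref{main} holds with a constant $K$ for all real scalar $f,g\in C_c^\infty$. We show that $2K\ge p^*-1$.

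{\it Removing the potentials.} Let $x_0$ be a Lebesgue point of $V_1$ and $V_2$. By scaling, the same inequality holds for the potentials $V_j^\e(x)=\e^2V_j(x_0+\e x)$, which tend to zero in $L^1_{\rm loc}$.

For $h\in L^2$, the functions $w_\e=(1+L_{V_j^\e})^{-1}h$ are bounded in $H^1$, and $\int V_j^\e|w_\e|^2$ is bounded. By Cauchy--Schwarz, $V_j^\e w_\e\to0$ in distributions. So $L_{V_j^\e}\to-\Delta$ in the weak, and hence in the strong, resolvent sense.

Consequently the extensions $\tilde f_\e$ converge in $L^2$, for each $t$, to the harmonic extension $\tilde f$. By \eqref{energy}, $\nabla_{x,t}\tilde f_\e$ converges weakly to $\nabla_{x,t}\tilde f$ in $L^2(dx\,t\,dt)$, and its norm never exceeds that of the limit. The convergence is therefore strong. The same holds for $g$, so the inequality with constant $K$ is valid for $V_1=V_2=0$.

{\it Passing to martingales.} We use the lacunary transference of Bourgain \cite{Bo}; see also \cite{GD,GMS}. For a compactly supported measurable $a:(0,\infty)\to[-1,1]$, let $T_a$ be the Fourier multiplier with the continuous symbol
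$$
m_a(\xi)=4|\xi|^2\int_0^\infty a(t)e^{-2t|\xi|}\,t\,dt .
$$
Then $\sk{T_af}g=2\iint a(t)\,\nabla_{x,t}\tilde f\cdot\nabla_{x,t}\tilde g\,dx\,t\,dt$, so $T_a$ has norm at most $2K$ on real $L^p$. Test this on real trigonometric polynomials in $x_1$ multiplied by slowly varying cut-offs. As in de Leeuw's theorem, it follows that $T_a$ obeys the same bound on the circle.

By Burkholder's theorem \cite{B1}, $p^*-1$ is the least constant $C$ such that
\begin{equation}\label{umd}
\Big\|\sum_k\sigma_kd_k\Big\|_p\le C\Big\|\sum_kd_k\Big\|_p
\end{equation}
for all signs $\sigma_k$ and all finite real dyadic martingale difference sequences $d_k=\Delta_k(r_1,\dots,r_{k-1})r_k$. Here the $r_k$ are independent random signs and the $\Delta_k$ are multilinear polynomials.

Fix such a sequence and a real trigonometric polynomial $\rho$ with mean zero. Replace $r_k$ by $\rho(\Lambda^kx_1)$, with $\Lambda$ a large integer. Then $d_k$ becomes a trigonometric polynomial with a bounded number of terms, and the moduli of its frequencies lie in $[\Lambda^k/2,C_\rho\Lambda^k]$. Take $a=\sigma_k$ on $(\Lambda^{-k-1/2},\Lambda^{-k+1/2})$ for each $k$, and $a=0$ elsewhere. As $\Lambda\to\infty$, the symbol $m_a$ tends to $\sigma_k$ on the frequencies of $d_k$. At the same time $(\Lambda^kx_1)_k$ becomes equidistributed on the torus.

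Thus \eqref{umd} holds with $C=2K$ and with $\rho(\theta_k)$ in place of $r_k$, where the $\theta_k$ are independent uniform angles. Let $\rho$ run through the Fej\'er means of ${\rm sgn}\sin\theta$. In the limit we get $2K\ge p^*-1$, which completes the proof of Theorem \ref{t1}.\qed

\subsection{The lower bounds in Theorems \ref{t2} and \ref{t3}}

First assume $n\ge2$ or $d=1$. Put $r=\min\{p,q\}$, and choose
$$
m=\min\{n,\lfloor q\rfloor\}\ \text{ if }p\le2\text{ and }d\ge3,\qquad m=\min\{n,2\}\ \text{ otherwise}.
$$
Then $m\le p^*$, and it suffices to prove $\nor{{\bf R}^d}_p\gtrsim p^*m^{d/2-1}$.

Let $e\in\C^m$ be a unit vector. If $m\ge2$, assume also $e\cdot e=0$ for the bilinear dot product. Put $\A_e=\sum_{j\le m}e_j\A_j$ and
$$
T_e=\A_e^d\prod_{i=0}^{d-1}(L+2i)^{-1/2}\quad(p\le2),\qquad T_e=\A_e^d\prod_{i=1}^{d}(L+2i)^{-1/2}\quad(p>2).
$$
In the first case $T_e=(\sum e_jR_j)^d$, so $|T_ef(x)|\le{\bf R}^df(x)$ for all $e$ and $x$. In the second case $T_e$ is the adjoint of $(\sum\bar e_jR_j^*)^d$, so $\nor{T_e}_{r\to r}\le\nor{{\bf R}^d}_p$. In both cases
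$$
T_e=\A_e^d\int_0^\infty\beta(s)e^{-sL}ds,\qquad\beta(s)\gtrsim e^{-2ds}s^{d/2-1},
$$
because $\beta$ is a convolution of $d$ functions $e^{-2is}(\pi s)^{-1/2}$ with $0\le i\le d$.

Write $x=(x',x'')\in\R^m\times\R^{n-m}$. Let $h_s(y)=(4\pi s)^{-m/2}e^{-|y|^2/4s}$ on $\R^m$ and $f_\e(x)=h_\e(x')e^{-|x''|^2/2}$. By Mehler's formula,
$$
e^{-sL}f_\e=a\,e^{-b|x'|^2}e^{-|x''|^2/2}
$$
with positive $a=a(s,\e)$ and $b=b(s,\e)$. If $s=\e\sigma$ and $\e\to0$, then $\e b\to1/(4+4\sigma)$ and $\e^{m/2}a\to(4\pi(1+\sigma))^{-m/2}$. Since $e\cdot e=0$ or $d=1$,
$$
\A_e^de^{-b|x'|^2}=(1+2b)^d(e\cdot x')^de^{-b|x'|^2}.
$$
So there is no cancellation in the integral over $s$. The function $e^{|x''|^2/2}T_ef_\e$ does not depend on $x''$, and Fatou's lemma gives
$$
\liminf_{\e\to0}\e^{m/2}e^{|x''|^2/2}\,|T_ef_\e(\sqrt\e y,x'')|\gtrsim|e\cdot y|^d\int_0^\infty\frac{\sigma^{d/2-1}}{(1+\sigma)^d}\,h_{1+\sigma}(y)\,d\sigma .
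$$
We can arrange $|e\cdot y|\ge|y|/\sqrt2$. For $m\le2$ take the constant vector $e=1$ or $e=(1,i)/\sqrt2$. For $m>2$, which occurs only if $p\le2$, take $e=(y/|y|+iy^\perp)/\sqrt2$ with a real unit vector $y^\perp$ orthogonal to $y$. Since $\nor{h_1}_r\le1$, another use of Fatou's lemma yields
$$
\nor{{\bf R}^d}_p\gtrsim\nor F_{L^r(\R^m)},\qquad F(y)=\int_2^\infty\Big(\frac{|y|^2}s\Big)^{d/2}h_s(y)\,\frac{ds}s .
$$

Let $S=2e^{p^*/m}$ and let $\mathcal B$ be the ball $\{|y|^2\le16mS\}$. Under $h_s$, the variable $|y|^2/2s$ is $\chi^2$ with $m$ degrees of freedom. By the Paley--Zygmund and Markov inequalities it lies in $[m/4,8m]$ with probability at least $3/16-1/8=1/16$. Integrating over $2\le s\le S$ gives
$$
\int_{\mathcal B}F\gtrsim m^{d/2}\log(S/2)=p^*m^{d/2-1}.
$$
On the other hand $|\mathcal B|\le(32\pi eS)^{m/2}$, so $|\mathcal B|^{1/p^*}\lesssim1$ because $m\le p^*$. H\"older's inequality gives $\nor F_r\gtrsim p^*m^{d/2-1}$, as required.

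If $n=1$ and $d$ is odd, note that $R_1^*R_1=(L+1)(L(L+2))^{-1/2}$. By Lemma \ref{mult}, its inverse is bounded uniformly in $p$. Considering the words $R_1(R_1^*R_1)^{(d-1)/2}$ and $R_1^*(R_1^*R_1)^{(d-1)/2}$, we get $\nor{{\bf R}^d}_p\gtrsim\nor{{\bf R}^1}_p\gtrsim p^*$. This completes the proof of Theorem \ref{t3}.

Finally, for Theorem \ref{t2} we may assume $p\ge2$. Proposition \ref{transfer} gives $K_{k,l}(n,p)=K_{l,k}(n,q)\gtrsim\nor{{\bf R}^d}_q$ for every $d\le l$. Take $d=l$ if $n\ge2$ and $d=1$ if $n=1$. Then \eqref{riesz} gives the required lower bound.\qed

\end{document}
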